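# Exact Limits of Distributed Consensus over Markovian Packet Loss Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when unstable linear agents, of any order $n$ and with any number of inputs, can reach mean square consensus over Markovian packet loss channels at a rate independent of the network size. The limits are taken over whole classes of protocols and are not restricted to a static gain. For identical losses, a causal linear protocol exists if and only if $n$ explicit inequalities hold. They involve the eigenvalues and controllability indices of the agent, the Laplacian eigenratio, and the failure and recovery rates. For nonidentical, independent, bursty losses we admit all protocols, including nonlinear ones. On every family of graphs, consensus is possible if and only if $\rho(A)^2\eta<1$, where $\eta$ depends only on the network, and linear protocols attain this limit. We find the limit in closed form for any single graph and for the best large networks of bounded degree. Numerical examples compare the limits with those of static gains.

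## I. Introduction

Consensus underlies most cooperative tasks of multi-agent systems (MASs), and a designer first needs to know whether any distributed controller can achieve it. This is the consensusability problem. With perfect channels, it is governed in continuous time by connectivity and stabilizability [2]. In discrete time, unstable agents also need a well connected graph. For single-input agents, a static gain exists exactly when the product of the unstable eigenvalues is below a function of the Laplacian eigenratio [3], and a dynamic filter relaxes this bound [4]. Worst-case optimal protocols for integrators appear in [5], [6], and expanders are studied as scalable topologies in [7].

Unreliable channels with independent fading or dropouts are treated in [8], [9]. Wireless losses come in bursts, which led Xu, Mo and Xie [1] to consider Markovian losses. For a static gain, they characterize consensusability by bilinear matrix inequalities and derive separate sufficient conditions and necessary conditions. Their Markovian condition is both explicit and exact only for scalar agents with identical losses, and they leave analytic conditions for nonidentical losses open. Two questions therefore remain. What is the exact limit for general agents? And which obstacles come from the network, as opposed to the form of the controller?

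This paper answers these questions for consensus at a size-independent rate. The contributions are the following.

1. For identical losses, Theorem 7 gives an explicit necessary and sufficient condition over all causal linear protocols with common gains, for every agent order and number of inputs.
2. For independent nonidentical losses, Theorem 12 gives a necessary and sufficient condition over all protocols, on every family of graphs. The agent enters only through its spectral radius.
3. Theorems 14 and 17 put that condition in closed form, for a single graph and for the best large networks of bounded degree.

Several ideas come from earlier work. Section III extends the determinant argument of [3] to all minors. It also uses Chebyshev acceleration as in [5], signaling through the plant as in decentralized control [10], and Ryser's greedy rule [11]. The reduction to linear protocols in Section IV follows Radner's argument for Gaussian teams [12]. Cut conditions like that of Theorem 14 are known for remote estimation [13] and for products of random stochastic matrices [14]. Averaging over the reached agents is consensus propagation [15], [16], and Lemma 15 is a multitype relative of the harmonic moment estimates in [17].

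Section II formulates the problem. Sections III and IV treat identical and nonidentical losses. Section V gives examples, and Section VI concludes.

*Notation:* $A'$ and $\rho(A)$ are the transpose and the spectral radius. $\|\cdot\|$ is the Euclidean or spectral norm and $\|\cdot\|_F$ is the Frobenius norm. $\mathbf 1$ is the vector of ones, $e_h$ is a coordinate vector, and $\Pi=I-\mathbf 1\mathbf 1'/N$. The letter $c$ denotes positive constants that do not depend on time or on the graph.

## II. Problem Formulation

There are $N$ agents on a connected undirected graph $\mathcal G$, with dynamics
$$x_i(t+1)=Ax_i(t)+Bu_i(t),\qquad x_i\in\mathbb R^n,\quad u_i\in\mathbb R^m. \tag{1}$$
We keep the standing assumption of [1].

**Assumption 1.** $(A,B)$ is controllable, $B$ has full column rank, and the eigenvalues of $A$ satisfy $|\alpha_1|\ge\dots\ge|\alpha_n|\ge1$.

Agents measure only relative states. Write $x_i(t)=A^tx_i(0)+\xi_i(t)$. The forced response $\xi_i$ is known to agent $i$, which can steer it to any target in $n$ steps by a linear rule.

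A link is up ($\gamma=1$) or down ($\gamma=0$), in both directions, according to a Markov chain. The failure rate $p\in(0,1)$ is the probability of going from up to down, and the recovery rate $q\in(0,1)$ is that of going from down to up. Each agent knows the current and past states of its own links, including the initial state $\gamma(-1)$.

Let $x$ stack the $x_i$, and let $\delta=(\Pi\otimes I)x$ be the consensus error.

**Definition 2.** The MAS is *scalably consensusable* on a family $\mathbb G$ of graphs if there are a protocol for each $\mathcal G\in\mathbb G$ and one sequence $\epsilon_t\to0$ such that
$$\mathbb E\|\delta(t)\|^2\le\epsilon_t\|\delta(0)\|^2 \tag{2}$$
for all $\mathcal G\in\mathbb G$, all $x(0)$ and all initial channel states.

For one graph and a linear protocol, this is the usual mean square consensusability. For a family, the protocol may be tuned to each graph, but its performance may not degrade as the graph grows.

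## III. Identical Markovian Packet Loss

**Assumption 3.** All links share one chain $\gamma(t)$ with rates $p,q$.

Let $a_{ij}\ge0$ be the link weights and $\mathcal L$ the Laplacian. Besides its state, each agent may transmit a controller variable $\mu_i\in\mathbb R^\ell$, with $\ell\ge0$. A *linear protocol* has the form
$$y_i(t)=\gamma(t)\sum_j a_{ij}\begin{bmatrix}x_i(t)-x_j(t)\\ \mu_i(t)-\mu_j(t)\end{bmatrix},\qquad u_i(t)=\sum_{s\le t}K_{t,s}y_i(s),\qquad \mu_i(t)=\sum_{s<t}H_{t,s}y_i(s). \tag{3}$$
The gains are common to all agents. $K_{t,s}$ is any function of the channel states up to time $t$, and $H_{t,s}$ of those up to time $t-1$. This class contains the static gain of [1], dynamic filters, observer-based protocols and time-varying gains.

Let all nonzero Laplacian eigenvalues lie in $J=[\underline\lambda,\bar\lambda]$, where $0<\underline\lambda<\bar\lambda$. We say that $\mathbb G$ *fills* $J$ if, for every $\varepsilon>0$, the spectrum of some member is $\varepsilon$-dense in $J$. One example is the family of all weighted graphs with nonzero spectrum in $J$, since it contains the Laplacians $\underline\lambda\Pi+\frac14(\bar\lambda-\underline\lambda)\mathcal L_{\rm cycle}$. Another is a sequence of nonbipartite $d$-regular Ramanujan graphs of growing girth, with $J=[d-2\sqrt{d-1},d+2\sqrt{d-1}]$ [18].

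Let $\mathcal R_\tau$ be the range of $[B,AB,\dots,A^{\tau-1}B]$, and define
$$\kappa=\frac{\sqrt{\bar\lambda}-\sqrt{\underline\lambda}}{\sqrt{\bar\lambda}+\sqrt{\underline\lambda}},\qquad M_k=|\alpha_1\cdots\alpha_k|,\qquad \nu(\tau)=\min\{n,\ \ell+\dim\mathcal R_\tau\}.$$
For $k=1,\dots,n$, put
$$w_k(\tau)=\big(M_k^{\tau}\,\kappa^{\min\{k,\nu(\tau)\}}\big)^{2/k},\qquad \psi_k=(1-p)\,w_k(1)+pq\sum_{\tau\ge2}(1-q)^{\tau-2}w_k(\tau). \tag{4}$$
Thus $\psi_k=\mathbb E\,w_k(\tau)$, where $\tau$ is the time between two consecutive successful slots. The series is geometric for $\tau\ge\max\{n,2\}$.

Given a channel path, let $t_1<\dots<t_S$ be the successful slots in $\{0,\dots,t-1\}$. Set $t_{S+1}=t$, $\tau_j=t_{j+1}-t_j$, and
$$D_k(t)=\sum_{j=1}^S\min\{k,\nu(\tau_j)\},\qquad Z_k(t)=\big(M_k^t\,\kappa^{D_k(t)}\big)^{2/k}.$$
If $\mathcal Lv=\lambda v$ and $x(0)=v\otimes x_0$, then (3) gives $x(t)=v\otimes F_t(\lambda)x_0$. Here $F_t$ is a matrix polynomial that depends on the channel path, and $F_t(0)=A^t$.

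Three lemmas prepare the theorem.

**Lemma 4.** There is a probability measure $\omega$ on $J$, depending only on $J$, such that for every linear protocol, every channel path and every $k$,
$$\int_J\|F_t(\lambda)\|^2\,d\omega(\lambda)\ge Z_k(t).$$

*Proof.* We first show that the $k\times k$ minors of $F_t$ have degree at most $D_k(t)$. This is clear if $S=0$.

Otherwise, in the mode $\lambda$, let $\zeta_j$ stack the vectors $(x(t_s),\mu(t_s))$ for $s\le j$. No input acts before $t_1$, so $\zeta_1=(A^{t_1}x_0,0)$. The inputs on $[t_j,t_{j+1})$ and the variable $\mu(t_{j+1})$ equal $\lambda$ times fixed linear functions of $\zeta_j$. Hence
$$\zeta_{j+1}=(E_j+\lambda N_j)\zeta_j .$$
The matrix $E_j$ copies $\zeta_j$ and appends $(A^{\tau_j}x(t_j),0)$. The matrix $N_j$ affects only the appended block, where its range lies in $\mathcal R_{\tau_j}\times\mathbb R^\ell$.

A $k\times k$ minor of $E_j+\lambda N_j$ has degree at most $\min\{k,\operatorname{rank}N_j\}\le\min\{k,\nu(\tau_j)\}$. Since $x(t)$ is a block of $\zeta_{S+1}$, the Cauchy–Binet formula proves the degree bound.

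Let the orthonormal columns of $V\in\mathbb C^{n\times k}$ span an invariant subspace of $A$ with eigenvalues $\alpha_1,\dots,\alpha_k$. Put $g(\lambda)=\det(V^*F_t(\lambda)V)$. Then
$$\deg g\le D_k(t),\qquad |g(0)|=M_k^t,\qquad |g(\lambda)|\le\|F_t(\lambda)\|^k.$$

The map $\lambda(z)=\frac12(\bar\lambda+\underline\lambda)-\frac14(\bar\lambda-\underline\lambda)(z+z^{-1})$ sends the unit circle onto $J$ and sends $\kappa$ to $0$. The function $h(z)=z^{D_k(t)}g(\lambda(z))$ is a polynomial, so $|h|^{2/k}$ is subharmonic. Its value at $\kappa$ is $Z_k(t)$, and this is at most its Poisson average over the circle. Take $\omega$ to be the image of the Poisson measure at $\kappa$. ∎

**Lemma 5.** For each $k$ there is $z_k>0$ such that $c^{-1}z_k^{-t}\le\mathbb EZ_k(t)\le cz_k^{-t}$ for both initial channel states. Moreover, $z_k>1$ if and only if $\psi_k<1$, and $z_k<1$ if and only if $\psi_k>1$.

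*Proof.* Let $\Psi(z)=\mathbb E[w_k(\tau)z^\tau]$ and $\bar z=1/((1-q)M_k^{2/k})$. The series has a geometric tail, so $\Psi$ increases continuously from $0$ to $\infty$ on $[0,\bar z)$. Define $z_k<\bar z$ by $\Psi(z_k)=1$. Since $\psi_k=\Psi(1)$, the last assertion follows.

The numbers $z_k^t\,\mathbb E[Z_k(t)\gamma(t)\mid\gamma(0)=1]$ form the renewal sequence of the law $\mathbb P(\tau=s)w_k(s)z_k^s$. This law is aperiodic and has finite mean. The sequence is therefore positive, at most one, and converges to a positive limit. This gives the lower bound.

For the upper bound, split a path at its first and last successful slots. An initial or final run of losses of length $s$ contributes a factor $O((z_k/\bar z)^s)$ to $z_k^t\,\mathbb EZ_k(t)$, and these factors are summable. The path with no success contributes $O((z_k/\bar z)^t)$. ∎

**Lemma 6.** Start from real numbers $b_1\ge\dots\ge b_n$. In round $j$, subtract one from each of the $\nu_j$ currently largest numbers, where $\nu_j\le n$. After the last round, the largest number is at most
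$$n+\max_k\frac1k\Big(\sum_{h\le k}b_h-\sum_j\min\{k,\nu_j\}\Big).$$

*Proof.* Suppose that in some round entry $h'$ is reduced and entry $h$ is not. After that round, entry $h$ exceeds entry $h'$ by at most one. This remains true afterwards, because the difference increases only in a round of the same kind.

Sort the final values in decreasing order. Let $k$ be the first position followed by a gap larger than one, or let $k=n$ if there is no such gap. By the previous paragraph, none of the top $k$ entries was ever passed over in favor of one of the other entries. Together they were therefore reduced by $\min\{k,\nu_j\}$ in round $j$. Their initial sum is at most $\sum_{h\le k}b_h$, and the largest exceeds their mean by less than $k$. ∎

**Theorem 7.** Let Assumptions 1 and 3 hold, and let $\mathbb G$ fill $J$. The MAS is scalably consensusable on $\mathbb G$ by linear protocols if and only if
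$$\psi_k<1\qquad\text{for }k=1,\dots,n. \tag{5}$$
If (5) holds, a single protocol with finite memory gives (2), with exponentially decaying $\epsilon_t$, on all graphs with nonzero spectrum in $J$. If some $\psi_k>1$, every linear protocol fails to reach mean square consensus on some such graph.

*Proof. Necessity.* The function $f_t(\lambda)=\mathbb E\|F_t(\lambda)\|_F^2$ is a polynomial of degree at most $2t$. By Lemma 4,
$$\max_Jf_t\ge\mathbb EZ_k(t). \tag{6}$$
Fix $t$. By Markov's inequality for polynomials [19], there is a member of $\mathbb G$ whose spectrum is so dense that every polynomial of degree at most $2t$ attains at least half of its maximum modulus on $J$ at a nonzero eigenvalue. For the protocol of that graph, (2) gives $f_t\le n\epsilon_t$ at these eigenvalues. Hence $\mathbb EZ_k(t)\le2n\epsilon_t\to0$, and Lemma 5 gives (5).

Now suppose that one protocol reaches consensus on every graph with nonzero spectrum in $J$. Two-agent graphs show that $f_t(\lambda)\to0$ for every $\lambda\in J$. The sets $\{\lambda:\sup_tf_t(\lambda)\le M\}$ then increase to $J$ as $M\to\infty$. The Remez inequality [19] states that a real polynomial of degree at most $D$, bounded by $M$ outside a subset of relative measure $\varepsilon\le1/2$, is bounded by $Me^{cD\sqrt\varepsilon}$ on $J$. So $\max_J f_t$ grows subexponentially. By (6) and Lemma 5, $\psi_k\le1$ for all $k$.

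*Sufficiency.* The protocol works in blocks of $T+n$ slots and resets its memory after each block. We describe the block that starts at time $0$. Use real Jordan coordinates, so that $\|A^te_h\|\le ct^n|\alpha_h|^t$ for $t\ge1$. Let $v_h\in\mathbb R^N$ collect the $h$-th coordinates of the $x_i(0)$.

*Step 1: signaling.* We have $\mathcal R_{\tau+1}=A\mathcal R_\tau+\operatorname{range}B$, and $A$ is invertible. So we can choose columns of $B$ that complete $A\mathcal R_\tau$ to $\mathcal R_{\tau+1}$ as a direct sum.

Given a list of numbers, an agent applies the next unused numbers along the chosen columns at each step, padding the list with zeros if necessary. By induction, the response to these inputs after $\tau$ steps is $G_\tau$ times the first $\dim\mathcal R_\tau$ numbers. The matrix $G_\tau$ has full column rank. The encoding does not depend on $\tau$.

Suppose that at a successful slot $t_j$ each agent has a list of $n$ numbers. It places the first $\min\{\ell,n\}$ of them in $\mu_i$ and encodes the rest as above. At the next successful slot it forms the state part of $y_i(t_{j+1})$ minus $A^{\tau_j}$ times the state part of $y_i(t_j)$, and inverts $G_{\tau_j}$. Together with the $\mu$ part, this gives its own entry of $\mathcal L$ applied to each of the first $\nu(\tau_j)$ list positions.

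*Step 2: scheduling.* No input is applied before $t_1$. At $t_1$, agent $i$ learns $(\mathcal Lv_h)_i$ for all $h$ and sets counters $s_h=0$. From then on it knows $(\mathcal L^sv_h)_i$ for $1\le s\le s_h+1$.

At every successful slot before $T$, it lists the numbers $(\mathcal L^{s_h+1}v_h)_i$ in decreasing order of $|\alpha_h|^T\kappa^{s_h}$, breaking ties by index. At the next successful slot, if this comes before $T$, the first $\nu(\tau_j)$ counters in the list increase by one. All agents hold the same counters.

Apply Lemma 6 with $b_h=T\log|\alpha_h|/\log(1/\kappa)$. Only the last gap in $D_k(T)$ is unfinished, and it contributes at most $k$. So at time $T$,
$$\max_h|\alpha_h|^T\kappa^{s_h}\le\kappa^{-n-1}\max_kZ_k(T)^{1/2}. \tag{7}$$
If there is no successful slot, take $s_h=0$, and (7) still holds.

*Step 3: steering.* Let $P_s$ be the Chebyshev polynomial of degree $s$ for $J$, normalized by $P_s(0)=1$. Then $|P_s|\le2\kappa^s$ on $J$. Agent $i$ knows the $i$-th entry of $(P_{s_h}(\mathcal L)-I)v_h$. In the last $n$ slots it steers $\xi_i$ so that
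$$x(T+n)=\sum_hP_{s_h}(\mathcal L)v_h\otimes A^{T+n}e_h .$$
By (7),
$$\mathbb E\|\delta(T+n)\|^2\le cT^{2n}\sum_k\mathbb EZ_k(T)\,\|\delta(0)\|^2.$$
By (5) and Lemma 5, the factor on the right is below $1/2$ for large $T$, for both initial channel states. The Markov property gives the same conditional bound in every block.

Inside a block, the error grows by at most a constant factor, because only finitely many polynomials $F_t$ occur. Every operation is linear in the $y_i$, so the protocol has the form (3). ∎

The proof explains the $n$ conditions. A gap of length $\tau$ allows $\nu(\tau)$ multiplications by the Laplacian, each worth a factor $\kappa$ for one mode. The $k$ most unstable modes can use at most $\min\{k,\nu(\tau)\}$ of them.

**Corollary 8.** Write $\rho=\rho(A)$. If $|\det A|\le\rho^{m+\ell}$, and in particular if $m+\ell\ge n$, then (5) is equivalent to
$$(1-q)\rho^2<1,\qquad \kappa^2\rho^2\Big[1+\frac{p(\rho^2-1)}{1-(1-q)\rho^2}\Big]<1. \tag{8}$$

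*Proof.* Summing the series shows that (8) is the condition $\psi_1<1$. For $k\le m+\ell$ we have $w_k\le w_1$. For $k>m+\ell$ we have $M_k\le\rho^{m+\ell}$ and $\nu\ge m+\ell$, so $w_k\le w_1^{(m+\ell)/k}$. Jensen's inequality then gives $\psi_k\le\psi_1^{(m+\ell)/k}$. ∎

Condition (8) has the form of the scalar condition in [1, Theorem 17], with $\kappa$ in place of $(\lambda_N-\lambda_2)/(\lambda_N+\lambda_2)$.

## IV. Nonidentical Markovian Packet Loss

**Assumption 9.** The links follow independent chains. Link $e$ has rates $p_e,q_e$ with $p_e+q_e\le1$.

The inequality says that losses are nonnegatively correlated in time, as in bursty channels.

In this section the protocols are unrestricted. When a link is up, its two ends learn their relative state and exchange arbitrary messages, computed from what they knew before that slot. An input is any measurable function of what the agent has observed. The protocol may depend on the agent and on the graph, and it may use random numbers independent of the channels and of $x(0)$.

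Let $C_i(t)$ be the set of agents whose data can reach agent $i$ before slot $t$. Thus $C_i(0)=\{i\}$, and $C_i(t+1)$ is the union of $C_i(t)$ and the sets $C_j(t)$ of the neighbors whose links to $i$ are up in slot $t$.

Similarly, let $\mathcal I_i(t)$ be the channel information that can reach agent $i$. It starts empty. In slot $t$ it is augmented by the states of the links of $i$ and by the records $\mathcal I_j(t)$ of the same neighbors. The record $\mathcal I_i(t)$ determines $C_i(t)$.

Call a random $N\times N$ matrix $\Phi$ *admissible* if its $i$-th row is a function of $\mathcal I_i(T)$, vanishes outside $C_i(T)$, and sums to one. With all links initially down, define
$$\eta_T(\mathcal G)=\inf_{\Phi\ \rm admissible}\big\|\mathbb E[\Phi'\Pi\Phi]\big\|,\qquad \eta(\mathbb G)=\limsup_{T\to\infty}\ \sup_{\mathcal G\in\mathbb G}\eta_T(\mathcal G)^{1/T}. \tag{9}$$
Each $\eta_T(\mathcal G)$ is the value of a finite semidefinite program that does not involve $A$ or $B$.

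**Lemma 10.** Every protocol that satisfies (2) on $\mathcal G$ has $\epsilon_T\ge\|A^T\|^2\eta_T(\mathcal G)$, where $A^T$ is the $T$-th power of $A$.

*Proof.* Let all links start down. Choose unit vectors $v,w$ with $w'A^Tv=\|A^T\|=:a$. Let $\Sigma\ge0$ have trace one, let $g\sim\mathcal N(0,\Sigma)$, and put $x_i(0)=g_iv$.

By induction on $t$, everything agent $i$ knows before slot $t$ is a function of $\mathcal I_i(t)$, the random numbers, and the differences $g_j-g_i$ with $j\in C_i(t)$. Indeed, a new measurement equals $A^t(x_j(0)-x_i(0))+\xi_j(t)-\xi_i(t)$, and a new message is a function of the sender's knowledge. So $\phi_i=w'\xi_i(T)$ is such a function at time $T$, and (2) gives
$$\mathbb E\|\Pi(ag+\phi)\|^2\le\epsilon_T .$$
We may assume that $\phi$ is bounded, at the cost of an arbitrarily small error. To see this, clip all the $\phi_i$ at a common level. Clipping does not increase any $|\phi_i-\phi_j|$, so dominated convergence applies.

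Fix the channel path, and project each $ag_i+\phi_i$ orthogonally in $L^2$ onto the span of $g_1,\dots,g_N$. Because $g$ is Gaussian, the projection of $\phi_i$ is a linear form in the differences $g_j-g_i$, $j\in C_i(T)$. Its coefficients depend only on $\mathcal I_i(T)$. The projected vector is therefore $a\Phi g$ with $\Phi$ admissible.

The projection commutes with $\Pi$ and does not increase norms. Hence, for every $\Sigma$,
$$a^2\inf_\Phi\operatorname{tr}\big(\Sigma\,\mathbb E[\Phi'\Pi\Phi]\big)\le\epsilon_T .$$
The trace is convex in $\Phi$ and linear in $\Sigma$, and $\Sigma$ ranges over a compact convex set. By the minimax theorem, the maximum over $\Sigma$ of the infimum is $\eta_T(\mathcal G)$. ∎

**Lemma 11.** Suppose that $\|A^{T+n}\|^2\eta_T(\mathcal G)<1/2$ for some $T$ and all $\mathcal G\in\mathbb G$. Then (2) holds with $\epsilon_t=c\,2^{-t/(T+n)}$, for protocols that have finite memory and are linear in the relative states.

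*Proof.* Work in blocks of $T+n$ slots. In each block, replace every link by a virtual link $\tilde\gamma\le\gamma$ that starts down and evolves as follows:

- If $\gamma(t)=0$, then $\tilde\gamma(t)=0$.
- If $\gamma(t)=1$ and $\tilde\gamma(t-1)=\gamma(t-1)$, then $\tilde\gamma(t)=1$.
- If $\gamma(t)=\gamma(t-1)=1$ and $\tilde\gamma(t-1)=0$, then $\tilde\gamma(t)=1$ with probability $q_e/(1-p_e)\le1$.

The coin is needed only when the link is up, so one end can send it to the other. Given the entire past, the virtual link is up with probability $q_e$ after a down slot and $1-p_e$ after an up slot. Thus, whatever happened before the block, the virtual links are independent chains started down.

Choose an admissible $\Phi$ with $\|A^{T+n}\|^2\|\mathbb E[\Phi'\Pi\Phi]\|\le1/2$. For $T$ slots the agents apply no input and forward what they know over the virtual links. Since $A$ is invertible, agent $i$ learns $\mathcal I_i(T)$ and $x_j(0)-x_i(0)$ for all $j\in C_i(T)$. It then steers $\xi_i(T+n)$ to $A^{T+n}\sum_j\Phi_{ij}(x_j(0)-x_i(0))$.

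Because $\Phi\mathbf 1=\mathbf 1$, we obtain
$$\delta(T+n)=(\Pi\Phi\otimes A^{T+n})\,\delta(0).$$
So each block at least halves the conditional mean square error. Inside the block, $\delta(t)$ is a fixed linear combination of $\delta(0)$ and $(\Pi\Phi\otimes I)\delta(0)$, with coefficients depending only on $A,B,T,t$. Its mean square is therefore at most $c\|\delta(0)\|^2$. ∎

**Theorem 12.** Under Assumptions 1 and 9, the MAS is scalably consensusable on a family $\mathbb G$ by some protocol if and only if
$$\rho(A)^2\,\eta(\mathbb G)<1. \tag{10}$$
In that case, protocols that have finite memory and are linear in the relative states achieve exponential convergence.

*Proof.* If (10) holds, the hypothesis of Lemma 11 holds for large $T$.

Conversely, (2) and Lemma 10 give $\|A^T\|^2\sup_{\mathcal G}\eta_T(\mathcal G)\to0$. So Lemma 11 applies and yields protocols with exponentially decaying $\epsilon_t$. Lemma 10, applied to these protocols, shows that $\rho(A)^{2T}\sup_{\mathcal G}\eta_T(\mathcal G)$ decays exponentially. This is (10). ∎

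### A. Analytic Condition for a Single Graph

Let $\partial S$ be the set of links leaving a set $S$ of agents. Define
$$\chi(\mathcal G)=\max_S\prod_{e\in\partial S}(1-q_e),$$
where the maximum is over nonempty proper subsets.

**Lemma 13.** We always have $\eta_T(\mathcal G)\ge\chi(\mathcal G)^T$. If every ball of radius $T$ contains at most $N/2$ agents, we also have
$$\eta_T(\mathcal G)\ge\tfrac12\min_i\mathbb E\,|C_i(T)|^{-1}. \tag{11}$$

*Proof.* With probability $\prod_{e\in\partial S}(1-q_e)^T$, the cut $\partial S$ stays down for $T$ slots. On this event every admissible $\Phi$ fixes the indicator vector $\mathbf 1_S$. Testing (9) on $\Pi\mathbf 1_S$ gives the first bound.

For the second, each column of $\Phi$ has at most $N/2$ nonzero entries. By the Cauchy–Schwarz inequality,
$$\operatorname{tr}\Phi'\Pi\Phi=\|\Phi\|_F^2-\tfrac1N\|\mathbf 1'\Phi\|^2\ge\tfrac12\|\Phi\|_F^2\ge\tfrac12\sum_i|C_i(T)|^{-1}.$$
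Take expectations and divide by $N$. ∎

**Theorem 14.** Under Assumptions 1 and 9, the MAS is consensusable on a single graph $\mathcal G$, in the sense of Definition 2, if and only if $\rho(A)^2\chi(\mathcal G)<1$.

*Proof.* By Theorem 12 and Lemma 13, it suffices to show that $\eta(\{\mathcal G\})\le\chi(\mathcal G)$. Let row $i$ of $\Phi$ be $e_1'$ if $1\in C_i(T)$, and $e_i'$ otherwise. Then $\|\Phi\|^2\le N$, and $\Pi\Phi=0$ if agent $1$ has reached all agents.

The reached set grows in a slot unless all links leaving it are down. Since $p_e\le1-q_e$, this has conditional probability at most $\chi(\mathcal G)$. The set grows fewer than $N$ times. A union bound over the growth times gives
$$\eta_T(\mathcal G)\le N(T+1)^N\chi(\mathcal G)^{T-N}. \qquad∎$$

### B. Analytic Condition for Large Sparse Networks

In large networks a second obstacle appears, namely the speed at which information spreads. Suppose there are $d\ge3$ types of links, with rates $(p_k,q_k)$ for $k=1,\dots,d$. A *typed network* is one in which every agent has at most one link of each type.

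Let $\pi_k=q_k/(p_k+q_k)$. Looking back from a fixed time, the last slot in which a stationary link of type $k$ was up lies $W_k\ge1$ slots earlier, where
$$\mathbb P(W_k>w)=(1-\pi_k)(1-q_k)^{w-1}\quad(w\ge1),\qquad f_k(z):=\mathbb Ez^{-W_k}=\frac{\pi_k(z-1)+q_k}{z(z-1+q_k)}.$$
Define $\beta>1$ and $\chi_*$ by
$$\sum_{k=1}^d\frac{f_k(\beta)}{1+f_k(\beta)}=1,\qquad \chi_*=\max\Big\{\prod_k(1-q_k),\ \max_k\prod_{l\ne k}(1-q_l)^2\Big\}. \tag{12}$$
The root $\beta$ is unique, since the sum decreases from $d/2$ to $0$ on $[1,\infty)$.

We will describe $C_i(T)$ by deadlines. Along a self-avoiding path from $i$, give $i$ the deadline $T$. The deadline of each next agent is the last slot, before the preceding deadline, in which the connecting link is up. Then $j\in C_i(T)$ exactly when its deadline along some such path is nonnegative.

Let $\Gamma$ be the free product of $d$ groups of order two. Its elements are the *reduced words*, that is, the words in the $d$ types with no two equal adjacent letters. Its Cayley graph is the infinite tree with one link of each type at every vertex.

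**Lemma 15.** On this tree, with root $o$ and all links initially down, $h_T=\mathbb E\,|C_o(T)|^{-1}$ satisfies
$$\limsup_{T\to\infty} h_T^{1/T}\le\max\{1/\beta,\chi_*\}.$$

*Proof. Step 1: comparison.* Fix an integer $g\ge0$ and put $\tilde\pi_k=\pi_k(1-(1-p_k-q_k)^{g+1})\ge q_k$. In every slot from $g$ on, a link of type $k$ is up with probability at least $\tilde\pi_k$. Define $\tilde W_k,\tilde f_k,\tilde\beta$ with $\tilde\pi_k$ in place of $\pi_k$. Then $\tilde\beta\to\beta$ as $g\to\infty$.

Give the links independent lengths distributed as $\tilde W_k$, and let $U_t$ be the set of vertices within total length $t$ of the root. For a link examined with deadline $t$, the backward wait $W$ satisfies $\mathbb P(W>w)\le\mathbb P(\tilde W_k>w)$ for $w\le t-g$. Proceeding outward from the root, we can therefore couple the variables so that $U_{T-g}\subseteq C_o(T)$. It remains to bound $\mathbb E|U_t|^{-1}$.

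The set $U_t$ grows as follows. In each step, every boundary link is crossed independently. The probability is $\tilde\pi_k$ if the link is *fresh*, meaning not yet tried, and $q_k$ otherwise. A crossed link is replaced by $d-1$ fresh links of the other types.

*Step 2: small sets.* Let $b_k$ be the number of boundary links of type $k$. For $k\ne l$, the line through the root that alternates between types $k$ and $l$ leaves $U_t$ in both directions, so $b_k+b_l\ge2$. Either all $b_k\ge1$, or one of them is zero and all the others are at least two. Hence, in every step, $U_t$ fails to grow with conditional probability at most $\chi_*$.

Let $\sigma$ be the first time at which $|U_t|\ge s_0$. A union bound over the growth times gives
$$\mathbb P(\sigma>s)\le(s+1)^{s_0}\chi_*^{\,s-s_0}. \tag{13}$$

*Step 3: large sets.* Put $\theta_k=1/(1+\tilde f_k(\tilde\beta))$. Give a fresh boundary link of type $k$ the weight $1-\theta_k$, and a tried one the weight $\theta_kq_k/(\tilde\beta-1+q_k)$. By the equation defining $\tilde\beta$, the links that replace a crossed link of type $k$ have total weight $\theta_k$. Direct substitution shows that one step multiplies the expected weight of either kind of link by $\tilde\beta$.

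Let $Y_t$ be the total boundary weight. There are $(d-2)|U_t|+2$ boundary links, so $Y_t$ is comparable to $|U_t|$. Given the past, $Y_{t+1}$ has mean $\bar Y=\tilde\beta Y_t$ and variance at most $cY_t$, and it is at least $Y_t/c$. The identity
$$\frac1Y=\frac1{\bar Y}-\frac{Y-\bar Y}{\bar Y^2}+\frac{(Y-\bar Y)^2}{\bar Y^2Y}$$
then gives
$$\mathbb E[Y_{t+1}^{-1}\mid\text{past}]\le(\tilde\beta^{-1}+c/Y_t)\,Y_t^{-1}.$$

Take $z>\max\{1/\tilde\beta,\chi_*\}$. Choose $s_0$ so that the factor in parentheses is at most $z$ whenever $|U_t|\ge s_0$. Since $U_t$ never shrinks, (13) gives
$$\mathbb E|U_t|^{-1}\le\mathbb P(\sigma>t)+c\sum_{s\le t}\mathbb P(\sigma=s)z^{t-s}\le cz^t .$$
Letting $z$ decrease and then $g\to\infty$ proves the lemma. ∎

Let $\mathcal G_N$, with $N$ even, be the union of $d$ independent uniform perfect matchings, one of each type. For $w\in\Gamma$, let $iw$ be the agent reached from $i$ along the word $w$. For a finitely supported function $f$ on $\Gamma$, define $(P(f)v)_i=\sum_wf(w)v_{iw}$. We use two published facts.

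- The norm of $P(f)$ on $\mathbf 1^\perp$ converges in probability to the norm $\|f\|_*$ of convolution by $f$ on $\ell^2(\Gamma)$ (Bordenave and Collins [20]).
- For every fixed $g$, the probability that $\mathcal G_N$ has girth greater than $g$ tends to a positive limit [21].

**Lemma 16.** Fix $T$, and condition $\mathcal G_N$ to have girth greater than $2T+1$. With probability tending to one,
$$\eta_T(\mathcal G_N)\le4(T+1)^3h_T.$$

*Proof.* We first recall Haagerup's inequality [22], with its short proof for $\Gamma$. Let $f$ be supported on words of length $l$. Splitting according to the number $j$ of cancelled letters gives
$$(f*v)(x)=\sum_{j=0}^l\ \sum_{|w|=j}f(aw)\,v(w^{-1}b).$$
Here $x=ab$ is reduced with $|a|=l-j$, and the inner sum runs over those $w$ for which $aw$ and $w^{-1}b$ are reduced. By the Cauchy–Schwarz inequality, the term of index $j$ has $\ell^2$ norm at most $\|f\|_2\|v\|_2$. Thus $\|f\|_*\le(l+1)\|f\|_2$. Summing over $l\le T$ gives
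$$\|\mathbf 1_C\|_*^2\le(T+1)^3|C|$$
for every set $C$ of words of length at most $T$.

There are finitely many such sets. So with probability tending to one, $P(\mathbf 1_C)$ has norm at most $2\|\mathbf 1_C\|_*$ on $\mathbf 1^\perp$ for all of them. This remains true after conditioning on the girth.

Let $\Phi_{ij}=1/|C_i(T)|$ for $j\in C_i(T)$, and $\Phi_{ij}=0$ otherwise. Balls of radius $T$ are trees, so $C_i(T)$ has the law of $iC$ with $C=C_o(T)$. For $v\perp\mathbf 1$, summing over $i$ gives
$$\mathbb E\|\Pi\Phi v\|^2\le\mathbb E\|\Phi v\|^2=\mathbb E\,\frac{\|P(\mathbf 1_C)v\|^2}{|C|^2}\le4(T+1)^3h_T\|v\|^2 .$$
Since $\Pi\Phi\mathbf 1=0$, the lemma follows. ∎

**Theorem 17.** Under Assumptions 1 and 9, the MAS is scalably consensusable by some protocol on some family containing arbitrarily large typed networks if and only if
$$\rho(A)^2<\min\{\beta,\ 1/\chi_*\}. \tag{14}$$
If (14) holds, then $\mathcal G_N$, conditioned to have girth above a fixed constant, belongs to such a family with probability tending to one.

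*Proof. Sufficiency.* By Lemma 15, we can choose $T$ with $4(T+1)^3h_T\|A^{T+n}\|^2<1/2$. Apply Lemmas 16 and 11. The resulting graphs are connected, since a disconnected graph has $\eta_T\ge1$.

*Necessity.* Let $\mathbb G$ contain arbitrarily large typed networks. Taking $S$ to be one agent, or the two ends of a link, shows that $\chi(\mathcal G)\ge\chi_*$ for every member with $N\ge3$. Lemma 13 gives $\eta(\mathbb G)\ge\chi_*$.

Next, the coupling in Lemma 11 shows that links started down are dominated by stationary links. A self-avoiding path from $i$ is determined by its reduced word $k_1\cdots k_s$, and its links are independent. For $z>\beta$, therefore,
$$\mathbb E|C_i(T)|\le\sum_{k_1\cdots k_s}\mathbb P(W_{k_1}+\dots+W_{k_s}\le T)\le z^T\sum_{k_1\cdots k_s}f_{k_1}(z)\cdots f_{k_s}(z),$$
where the sums run over all reduced words and the waits are independent.

The last series converges. To see this, let $R_{kl}=f_l(z)$ for $l\ne k$, $R_{kk}=0$, and $\theta_k=1/(1+f_k(z))$. By (12),
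$$(R\theta)_k=\theta_k-1+\sum_l\frac{f_l(z)}{1+f_l(z)}<\theta_k,$$
so $\rho(R)<1$.

For each $T$, the bound (11) applies to all sufficiently large members of $\mathbb G$. With Jensen's inequality it gives $\sup_{\mathcal G}\eta_T(\mathcal G)\ge z^{-T}/c$. Thus $\eta(\mathbb G)\ge1/\beta$, and Theorem 12 yields (14). ∎

If all types have the same rates, then $\chi_*=(1-q)^d$. With $\pi=q/(p+q)$, the number $\beta$ is the larger root of
$$\beta^2-\big(1-q+(d-1)\pi\big)\beta+(d-1)(\pi-q)=0. \tag{15}$$

**Remark 18.** The proofs of Lemma 10 and (11) hold for any law of the link states. Under Assumption 3, on graphs of degree at most $d$, we have $|C_i(T)|\le3(d-1)^S$, where $S$ is the number of successful slots. On arbitrarily large graphs of this kind, every protocol therefore has $\epsilon_T\ge\frac16\mathbb EZ_1(T)$ with $\kappa=(d-1)^{-1/2}$. This is the value of $\kappa$ for Ramanujan graphs. So on these graphs, in the setting of Corollary 8, condition (8) is the limit over all protocols, including nonlinear ones.

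## V. Numerical Examples

The values below are obtained from the closed-form conditions.

First take $A=\operatorname{diag}(2,-2,-1)$, $B=[1,1,1]'$, $J=[4,9]$, $q=0.8$ and $\ell=0$. Then $\kappa=1/5$, and (4) gives
$$\psi_1=0.16+2.4p,\qquad \psi_2=0.8+1.76p,\qquad \psi_3\approx0.862-0.061p .$$
By Theorem 7, consensus is possible exactly for $p<5/44$. The binding condition is $k=2$, so neither the spectral radius condition ($k=1$) nor the determinant condition ($k=3$) gives the threshold. For these values of $p$, the necessary condition in [1, Theorem 15] rules out every static gain on graphs with $\lambda_2=4$ and $\lambda_N=9$. Transmitting one controller variable raises the threshold to $p<7/20$.

Next consider large networks of degree three, with the rates $p=0.2$ and $q=0.7$ used in [1].

| Losses | Protocols | Limit on $\rho(A)$ |
|---|---|---|
| Identical, Ramanujan graphs, scalar agents | Static gain [1] | $1.046$ |
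| Identical, Ramanujan graphs, any agents | All, by (8) and Remark 18 | $1.271$ |
| Independent, best graphs, any agents | All, by (14) and (15) | $1.329$ |

In the last row, the speed of spreading is the binding constraint. Now take $p=0.02$ and $q=0.07$, which keeps the average loss rate and makes the bursts ten times longer. The isolation of a single agent then becomes binding, and the limit drops to $1.115$.

## VI. Conclusions

We have found necessary and sufficient conditions for scalable mean square consensus of general linear agents over Markovian packet loss channels. With identical losses and linear protocols, the limit consists of $n$ explicit inequalities. With independent nonidentical losses and unrestricted protocols, the agent matters only through its spectral radius. The network then matters through its weakest cut for a single graph, and also through the rate at which information spreads for large sparse networks.

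These results concern protocols with memory, and they do not decide when a static gain exists for multi-input agents on one given graph. For general families, $\eta$ is given by a limit of semidefinite programs rather than in closed form. Links that are negatively correlated in time, or only partly correlated with each other, remain to be treated.
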